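\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\Rn{{{\mathbb R}^n}}
\def\Sp{{\mathbb S}}
\def\D{{\mathcal D}}
\def\eps{\varepsilon}
\def\p#1{{\left({#1}\right)}}
\def\n#1{{\left\|{#1}\right\|}}
\def\abs#1{{\left|{#1}\right|}}
\def\supp{\operatorname{supp}}

\title[Critical trace theorems]
{Critical trace theorems: necessary and sufficient conditions
and best constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterise the rectifiable hypersurfaces, and the symbols, for which
the critical trace theorem of Ruzhansky and Sugimoto holds. For Lipschitz
surfaces the criterion is an explicit packing condition on the oscillation
of the normal. It identifies the Lipschitz domains on which the trace maps
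$H^{3/2}$ into $H^1$, and shows that $(\log 1/t)^{-1/2}$ is the exact
threshold for the modulus of continuity of the normal. For convex and
algebraic surfaces we obtain universal constants, and a critical smoothing
estimate whose constant is optimal in the convex class.
\end{abstract}

\maketitle

\section{Introduction}

Restriction to a smooth closed hypersurface $\Sigma\subset\Rn$, $n\geq2$,
maps $H^s(\Rn)$ into $L^2(\Sigma)$ precisely when $s>1/2$. Ruzhansky and
Sugimoto \cite[Theorem 1.1]{RS2} reached the endpoint by inserting an
operator of order zero. With $\nu$ the unit normal and $d\omega$ the surface
measure, their estimate reads
\begin{equation}\label{crit}
\n{\p{\nu(x)\wedge\frac{D_x}{|D_x|}}f}_{L^2(\Sigma;d\omega)}
\leq C\n{f}_{\dot H^{1/2}(\Rn)}.
\end{equation}
They prove it for the level set $\Sigma_a=\{a=1\}$ of a smooth positive
function $a$, positively homogeneous of order two, when the Gaussian
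curvature of $\Sigma_a$ has no zeros. Our aim is to replace these hypotheses
by conditions which are necessary and sufficient, and to find explicit
constants.

We begin with the notation. We write $D_x=-i\nabla$,
$\widehat f(\xi)=\int e^{-ix\cdot\xi}f(x)\,dx$,
$\n{f}_{\dot H^s}=\n{|D_x|^sf}_{L^2}$ and
$p\wedge q=(p_iq_j-p_jq_i)_{i<j}$. A \emph{surface} is a countably
$(n-1)$-rectifiable Borel set $\Sigma\subset\Rn$ for which
$\omega=\mathcal H^{n-1}|_\Sigma$ is locally finite and not zero. We fix a
Borel unit normal $\nu$, and denote by $P(x)$ the orthogonal projection onto
$\nu(x)^\perp$. Thus $|\nu\wedge e|=|Pe|$, and $\nabla_\Sigma u=P\nabla u$
is the tangential gradient. Trace estimates are understood as a priori
estimates on the class $\mathcal S_0$ of functions with Fourier transform in
$C_0^\infty(\Rn\setminus0)$.

Let $K(\Sigma)\leq\infty$ be the best constant in \eqref{crit}. It is
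invariant under rigid motions and dilations. Putting $f=|D_x|u$, we see that
it is also the best constant in
\begin{equation}\label{grad}
\n{\nabla_\Sigma u}_{L^2(\Sigma;d\omega)}\leq C\n{u}_{\dot H^{3/2}(\Rn)}.
\end{equation}
The low frequency part of $\nabla u$ is bounded pointwise by
$C\n{u}_{\dot H^{3/2}}$. Hence, for a bounded Lipschitz domain $\Omega$, we
have $K(\partial\Omega)<\infty$ if and only if the trace is bounded from
$H^{3/2}(\Omega)$ to $H^1(\partial\Omega)$.

In this form the problem has a longer history. The estimate is classical for
$C^{1,1}$ boundaries (see \cite[Theorem 3.37]{Mc}, and \cite{MS} for the
flattening of less regular boundaries). In particular, merely removing the
curvature assumption for smooth surfaces would not be new. On Lipschitz
boundaries the trace maps $H^s$ into $H^{s-1/2}$ for $1/2<s<3/2$, by Costabel
\cite{Co1}. At $s=3/2$ this fails even for some $C^1$ domains, by an example
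of G.~David published by Jerison and Kenig \cite[Section 3]{JK1} and recently
revisited in \cite[Section 3]{JK2}. We are not aware of an earlier criterion
which separates the good surfaces from the bad ones.

A closed Lipschitz hypersurface $\Sigma$ is a finite union of rotated graphs
$\Gamma_j$ over cubes, and
$\max_jK(\Gamma_j)^2\leq K(\Sigma)^2\leq\sum_jK(\Gamma_j)^2$. It is therefore
enough to treat one graph. Cubes are half-open, with sides parallel to the
axes. For a cube $I$ we denote by $\ell(I)$ its side length, by $\D(I)$ the
family of its dyadic subcubes, including $I$, and by $h_I$ the mean of $h$
over $I$.

\begin{thm}\label{Th:Lip}
Let $\Gamma$ be the graph of a function $\phi$ with Lipschitz constant at
most $L$ over a cube $I_0\subset\R^{n-1}$, and set
\[
\eps(I)=\frac1{|I|}\int_I\abs{\nabla\phi-(\nabla\phi)_I}^2dy.
\]
Then \eqref{crit} holds on $\Gamma$ if and only if there is $B\geq0$ such that
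\begin{equation}\label{pack}
\sum_{I\in\D(J)}\eps(I)^2\,|I|\leq B\,\eps(J)\,|J|
\qquad\text{for all }J\in\D(I_0).
\end{equation}
More precisely, if $[\phi]\leq\infty$ is the least such $B$, then
\[
C^{-1}(1+[\phi])\leq K(\Gamma)^2\leq C(1+[\phi]),
\]
where $C$ depends only on $n$ and $L$.
\end{thm}

This criterion gives the exact amount of smoothness that \eqref{crit}
requires. Let $\kappa$ be a continuous, concave, non-decreasing function on
$[0,\infty)$ with $\kappa(0)=0$. A hypersurface is of class $C^{1,\kappa}$ if
it is locally a rotated graph with
$|\nabla\phi(y)-\nabla\phi(y')|\leq C\kappa(|y-y'|)$.

\begin{thm}\label{Th:mod}
Estimate \eqref{crit} holds on every closed hypersurface of class
$C^{1,\kappa}$ if and only if
\begin{equation}\label{log}
\kappa(t)=O\big((\log 1/t)^{-1/2}\big)\qquad(t\to0).
\end{equation}
For the sufficiency a bound in the mean is enough: if $\eps(I)\leq A/(k+1)$
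whenever $I\in\D(I_0)$ and $\ell(I)=2^{-k}\ell(I_0)$, then $[\phi]\leq2A$.
\end{thm}

The borderline modulus in \eqref{log} is allowed although it violates even the
square Dini condition $\int_0^1\kappa(t)^2\,dt/t<\infty$.

There is also a criterion for an arbitrary surface, which need not be a graph,
closed, bounded or orientable. Let
\[
G(\Sigma)=\sup_Q\frac{\omega(Q)}{\ell(Q)^{n-1}},
\]
where $Q$ runs over the cubes in $\Rn$. Let $T(\Sigma)\leq\infty$ be the least
constant $T\geq0$ such that
\begin{equation}\label{test}
\abs{\int_\Sigma e\cdot\nabla_\Sigma u\,d\omega}^2
\leq T\,\n{u}^2_{\dot H^{3/2}(\Rn)}\int_Q|\nu\wedge e|^2\,d\omega
\end{equation}
for all cubes $Q$, all constant vectors $e\in\Rn$ and all
$u\in C_0^\infty(\operatorname{int}Q)$.

\begin{thm}\label{Th:rect}
There is a constant $C$, depending only on $n$, such that every surface
$\Sigma$ satisfies
\[
C^{-1}\big(G(\Sigma)+T(\Sigma)\big)\leq K(\Sigma)^2
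\leq C\big(G(\Sigma)+T(\Sigma)\big).
\]
\end{thm}

The integral on the left of \eqref{test} is the first variation of area along
the field $ue$. So \eqref{test} says that, in each cube, the component of the
distributional mean curvature along $e$ is controlled in $\dot H^{-3/2}$ by
the tilt excess relative to $e^\perp$. For a minimal surface without boundary
(a stationary one, with singularities allowed) we have $T(\Sigma)=0$. On such
a surface \eqref{crit} is equivalent to Euclidean growth of area.

The constant $K(\Sigma)$ governs the other critical operators as well. The
next result extends \cite[Theorem 1.3]{RS2} to all surfaces on which
\eqref{crit} holds. It needs no regularity of the symbol in $x$, and it
includes a converse.

\begin{thm}\label{Th:symb}
Let $\Sigma$ be a surface. Let $\sigma(x,\xi)$ be Borel in $x\in\Sigma$, and
smooth and positively homogeneous of order $\alpha\in\R$ in $\xi\neq0$. Assume
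that $\sigma$ and each of its $\xi$-derivatives are bounded on
$\Sigma\times\Sp^{n-1}$. If
\begin{equation}\label{symb}
\n{\sigma(X,D)f}_{L^2(\Sigma;d\omega)}\leq C\n{f}_{\dot H^{1/2+\alpha}(\Rn)},
\end{equation}
then
\begin{equation}\label{str}
\sigma(x,\nu(x))=\sigma(x,-\nu(x))=0\qquad\text{for $\omega$-almost every }x.
\end{equation}
Conversely, \eqref{str} implies \eqref{symb} with $C=C_\sigma K(\Sigma)$, where
$C_\sigma$ depends only on $n$, $\alpha$ and the bounds for $\sigma$.
\end{thm}

If $\sigma$ is also positively homogeneous of order $\beta$ in $x$, a dilation
turns \eqref{symb} into the same estimate on $\rho\Sigma$ with constant
$C\rho^\beta$, as in \cite{RS2}.

Both signs in \eqref{str} matter. The second critical estimate of
\cite[Theorem 1.1]{RS2} has the symbol
$|x|^{-1}|\nabla a^*(\xi)|^{-1}x\wedge\nabla a^*(\xi)$. Here $a^*=h^2/4$, and
$h$ is the support function of the convex body bounded by $\Sigma_a$. Since
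$x=\nabla h(\nu(x))$ for the outer normal, \eqref{str} means that
$(\nabla h)(-\xi)$ is parallel to $\nabla h(\xi)$ for all $\xi\neq0$. By
Euler's identity this happens exactly when $h(-\xi)/h(\xi)$ is constant, and
the constant must be $1$. That estimate is therefore valid if and only if $a$
is even, and this hypothesis should be added to it.

We turn to the constants. For the sphere, best constants, extremisers and
stability in trace theorems have been studied in \cite{RS2,BMS,BSS,BJOS}, by
methods which rely on rotation invariance. The following bounds use neither
symmetry nor smoothness.

\begin{thm}\label{Th:const}
Every surface satisfies $K(\Sigma)^2\geq1/\pi$. If almost every line meets
$\Sigma$ in at most $N$ points, then
\begin{equation}\label{KN}
K(\Sigma)^2\leq\frac{3(n-1)}{n+1}\cdot\frac N\pi,
\end{equation}
and every divergence free vector field $V$ satisfies
\begin{equation}\label{div}
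\n{\nu\cdot V}^2_{L^2(\Sigma;d\omega)}\leq\frac N\pi\n{V}^2_{\dot H^{1/2}(\Rn)}.
\end{equation}
For all integers $n\geq2$ and $N\geq1$, neither constant can be replaced by a
number smaller than $N/\pi$ on this class of surfaces. For $N=2$ this remains
true if only ellipsoids are considered.
\end{thm}

The theorem applies with $N=2$ to the boundary of any convex body. It also
applies to any real algebraic hypersurface of degree $N$, whatever its
singularities. The constant in \eqref{div} is optimal in all dimensions, and
that in \eqref{KN} is optimal for $n=2$. For $n\geq3$ we do not know whether
the factor $3(n-1)/(n+1)<3$ can be removed.

In \cite{RS2}, estimate \eqref{crit} is deduced from the critical smoothing
estimate of \cite{RS1}, which is the source of the curvature assumption. We
can now argue in the opposite direction. For real-valued
$a\in C^1(\Rn\setminus0)$ let $U=\{\xi\neq0:\nabla a(\xi)\neq0\}$, and consider
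\begin{equation}\label{smooth}
\n{\frac{x}{|x|^{3/2}}\wedge\frac{\nabla a(D_x)}{|\nabla a(D_x)|^{1/2}}\,
e^{ita(D_x)}v}_{L^2(\R_t\times\R^n_x)}\leq C\n{v}_{L^2(\Rn)}.
\end{equation}
The multiplier is set equal to zero outside $U$, and the operator is defined
first for $\widehat v$ continuous with compact support in $U$. Measuring the
gain of regularity by $|\nabla a(D_x)|^{1/2}$ follows \cite{RS3}.

\begin{thm}\label{Th:smooth}
Let $a\in C^1(\Rn\setminus0)$ be real-valued.

\textup{(i)} If $a$ is positive and positively homogeneous of order two, then
\eqref{smooth} holds for some $C$ if and only if $K(\Sigma_a)<\infty$.

\textup{(ii)} Suppose that, for almost every $\tau\in\R$, almost every line
meets $\{\xi\in U:a(\xi)=\tau\}$ in at most $N$ points. Then \eqref{smooth}
holds with $C=\sqrt{2N}$. In particular, it holds with this constant for every
real polynomial of degree $N$, and with $C=2$ for every convex $a$. The
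constant $2$ is optimal, already in the class of positive definite quadratic
forms.
\end{thm}

\section{Square functions, X-ray transforms and trace theorems}

Theorems \ref{Th:Lip} and \ref{Th:rect} are proved by turning \eqref{grad} into
a square function estimate and isolating a paraproduct. This is the scheme of
the $T(1)$ theorem of David and Journ\'e \cite{DJ}. Testing conditions for
trace inequalities with positive kernels go back to Kerman and Sawyer
\cite{KS}. Their theory does not apply directly, since \eqref{crit} depends on
cancellation. Condition \eqref{pack} is the tree condition of Arcozzi, Rochberg
and Sawyer \cite{ARS1} for a measure built from $\nabla\phi$; our task is to
show that it governs the trace.

We first collect three tools. Fix $M=n+3$. Both $\mathcal S_0$ and
$C_0^\infty$ are dense in $H^M(\Rn)$. By Fatou's lemma, \eqref{grad} has the
same best constant on these three spaces, and it suffices to consider
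real-valued functions.

The first tool is a discretisation of \eqref{grad}. Call a countable family of
real functions $\psi_\lambda\in C_0^M(\Rn)$, with scales
$\ell_\lambda\in2^{\Z}$, \emph{admissible} if
\[
\operatorname{diam}\supp\psi_\lambda\leq C\ell_\lambda,\qquad
|\nabla\psi_\lambda|+\ell_\lambda|\nabla^2\psi_\lambda|\leq C,
\]
and each cube of side $\ell$ meets at most $C$ of the supports with
$\ell_\lambda=\ell$. For finite sums we then have
\begin{equation}\label{bessel}
\Big\|\sum_\lambda c_\lambda\psi_\lambda\Big\|_{\dot H^{3/2}}^2
\leq C\sum_\lambda c_\lambda^2\,\ell_\lambda^{n-1}.
\end{equation}
To see this, let $u_k$ and $s_k^2$ be the parts of the two sums with
$\ell_\lambda=2^{-k}$. Bounded overlap gives
$\n{\nabla u_k}_{L^2}\leq C2^{-k/2}s_k$ and
$\n{\Delta u_k}_{L^2}\leq C2^{k/2}s_k$. Hence, for $j\leq k$,
\[
|(u_j,u_k)_{\dot H^{3/2}}|\leq\n{\Delta u_j}_{L^2}\n{\nabla u_k}_{L^2}
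\leq C2^{(j-k)/2}s_js_k,
\]
and summation gives \eqref{bessel}.

An orthonormal basis of compactly supported $C^M$ wavelets becomes an
admissible family when the wavelets of scale $\ell$ are multiplied by
$\ell^{1+n/2}$. For this family, the wavelet characterisation of Sobolev spaces
(see \cite{Me}) says that each $u\in C_0^\infty$ has an expansion
\begin{equation}\label{wave}
u=\sum_\lambda c_\lambda\psi_\lambda,\qquad
\sum_\lambda c_\lambda^2\,\ell_\lambda^{n-1}\leq C\n{u}^2_{\dot H^{3/2}}.
\end{equation}
The wavelets are orthogonal to affine functions, so
$|c_\lambda|\leq C_u\min(\ell_\lambda,\ell_\lambda^{-n-1})$. Thus the series of
gradients converges uniformly.

For a tangent field $g=Pg\in L^2(\Sigma;\Rn)$ put
\[
S(g)^2=\sum_\lambda\ell_\lambda^{1-n}
\abs{\int_\Sigma g\cdot\nabla\psi_\lambda\,d\omega}^2.
\]
By duality, \eqref{bessel} and \eqref{wave} give respectively
\begin{align}
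S(g)&\leq CK(\Sigma)\n{g}_{L^2(\Sigma)}
&&\text{for every admissible family,}\label{S1}\\
K(\Sigma)&\leq C\sup_{\n{g}_{L^2(\Sigma)}=1}S(g)
&&\text{for the wavelet family.}\label{S2}
\end{align}
For \eqref{S2} one pairs $\nabla u$ with compactly supported $g$, so that
termwise integration is allowed.

The second tool uses martingale differences adapted to a matrix weight, an idea
due to Treil and Volberg \cite{TV}. Let $\mu$ be a Radon measure on a Euclidean
space, $\D$ a dyadic grid, and $P(x)$ any Borel field of orthogonal projections
in $\R^p$. For $g=Pg\in L^2_{\rm loc}(\mu;\R^p)$ and $Q\in\D$ set
\[
W(Q)=\int_QP\,d\mu,\qquad g_Q=W(Q)^{-1}\int_Qg\,d\mu,
\]
where $W(Q)^{-1}$ is the Moore--Penrose inverse. If $W(Q)e=0$, then $Pe=0$
almost everywhere on $Q$. Hence $\int_Qg\,d\mu$ lies in the range of $W(Q)$,
and $\int_Q(g-Pg_Q)\,d\mu=0$. In other words, $Pg_Q$ is the orthogonal
projection of $g$ in $L^2(Q;\mu)$ onto $\{Pe:e\in\R^p\}$. When $P$ is the
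identity, $g_Q$ is the usual mean. Define
\[
\gamma_Q(g)=\sup_F\abs{\int_QF\cdot(g-Pg_Q)\,d\mu},
\]
where $F$ runs over the $\R^p$-valued functions with Lipschitz constant at most
$1/\ell(Q)$. Omitting cubes of measure zero, we claim that
\begin{equation}\label{gamma}
\sum_{Q\in\D}\frac{\gamma_Q(g)^2}{\mu(Q)}\leq C\n{g}^2_{L^2(\mu)},
\end{equation}
with a dimensional constant.

Indeed, let $\Delta_Rg=\sum_{R'}1_{R'}Pg_{R'}-1_RPg_R$, the sum being over the
children $R'$ of $R$. These functions are mutually orthogonal, have integral
zero, and satisfy $\sum_R\n{\Delta_Rg}^2\leq\n{g}^2$. Since dyadic step
functions are dense in $L^2(Q;\mu)$, we have
$g-Pg_Q=\sum_{R\subset Q}\Delta_Rg$ on $Q$. Subtracting a constant from $F$ on
each $R$, we get
\[
\gamma_Q(g)\leq C\sum_{R\subset Q}\frac{\ell(R)}{\ell(Q)}\,
\mu(R)^{1/2}\n{\Delta_Rg}.
\]
As $\sum_{R\subset Q}\ell(R)\mu(R)=2\ell(Q)\mu(Q)$, the Cauchy--Schwarz
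inequality gives
\[
\frac{\gamma_Q(g)^2}{\mu(Q)}\leq
C\sum_{R\subset Q}\frac{\ell(R)}{\ell(Q)}\n{\Delta_Rg}^2.
\]
Summing over $Q$ proves \eqref{gamma}.

The third tool is the Carleson embedding theorem with matrix weights of Culiuc
and Treil \cite[Theorem 1.1]{CT}. Let $\D$ consist of the atoms of a sequence
of successively finer countable measurable partitions, for example a dyadic
grid. Let $W$ be a measure with values in the positive semidefinite $p\times p$
matrices, finite on atoms, and let $A_Q$ be positive semidefinite matrices.
Their theorem states that if
\begin{equation}\label{CT1}
\sum_{Q\subset Q_0}W(Q)A_QW(Q)\leq B\,W(Q_0)\qquad\text{for all }Q_0\in\D,
\end{equation}
then
\begin{equation}\label{CT2}
\sum_{Q\in\D}\Big|A_Q^{1/2}\int_Q dW\,g\Big|^2\leq C_pB\int g\cdot dW\,g.
\end{equation}
The case $p=1$ is the classical Carleson embedding theorem, and only this case
is needed for Theorem \ref{Th:Lip}.

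\begin{proof}[Proof of Theorem \ref{Th:Lip}]
Constants may depend on $n$ and $L$. We may assume that $I_0=[0,1)^{n-1}$, and
we extend $\phi$ to $\R^{n-1}$ with the same Lipschitz constant. Put
$b=\nabla\phi$ and $\Phi(y)=(y,\phi(y))$. We use \eqref{gamma} for Lebesgue
measure and the standard grid of $\R^{n-1}$, with the identity in place of $P$.

The tangent fields in $L^2(\Gamma)$ are exactly the fields $\tilde g$ given by
\[
\tilde g\circ\Phi=(1+|b|^2)^{-1/2}(g,\,b\cdot g),\qquad g\in L^2(I_0;\R^{n-1}).
\]
We extend $g$ by zero. The norms of $g$ and $\tilde g$ are comparable, and
\[
\int_\Gamma\tilde g\cdot\nabla\psi\,d\omega=\int g\cdot\nabla(\psi\circ\Phi)\,dy.
\]
For a dyadic cube $I$ consider the covariance
\[
c_I(g)=\frac1{|I|}\int_I(b-b_I)\cdot g\,dy=\frac1{|I|}\int_Ib\cdot(g-g_I)\,dy,
\]
and let $\Lambda\leq\infty$ be the best constant in
\begin{equation}\label{cov}
\sum_{I\in\D(I_0)}|I|\,c_I(g)^2\leq\Lambda\n{g}^2_{L^2(I_0)}.
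\end{equation}
We shall compare both $K(\Gamma)^2$ and $[\phi]$ with $\Lambda$.

\emph{Step 1: the main term.} Let $\{\psi_\lambda\}$ be any admissible family.
Let $\mathcal N_\lambda$ be the set of dyadic cubes $I\subset\R^{n-1}$ of side
$\ell_\lambda$ such that $\Phi(I)$ meets $\supp\psi_\lambda$. It consists of at
most $C$ cubes, at mutual distances at most $C\ell_\lambda$. Each cube belongs
to at most $C$ of the sets $\mathcal N_\lambda$. We claim that
\begin{equation}\label{main}
\int g\cdot\nabla(\psi_\lambda\circ\Phi)\,dy
=\sum_{I\in\mathcal N_\lambda}c_I(g)\int_I(\partial_n\psi_\lambda)\circ\Phi\,dy
+r_\lambda,
\end{equation}
where
\begin{equation}\label{rem}
\sum_\lambda\ell_\lambda^{1-n}r_\lambda^2\leq C\n{g}_{L^2}^2.
\end{equation}

Write $\nabla(\psi_\lambda\circ\Phi)=Y+Zb$, with
$Y=(\partial_1\psi_\lambda,\dots,\partial_{n-1}\psi_\lambda)\circ\Phi$ and
$Z=(\partial_n\psi_\lambda)\circ\Phi$. Both $Y$ and $Z$ are bounded by $C$ and
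have Lipschitz constant at most $C/\ell_\lambda$. For $I\in\mathcal N_\lambda$
we have the identity
\begin{align*}
\int_Ig\cdot(Y+Zb)={}&c_I(g)\int_IZ+g_I\cdot\int_I(Y+Zb)\\
&+\int_IY\cdot(g-g_I)+\int_I(Z-Z_I)\,b\cdot g-g_I\cdot\int_I(Z-Z_I)\,b.
\end{align*}
The first term on the right is the one in \eqref{main}. Since
$\int_I(Z-Z_I)h=\int_IZ(h-h_I)$, the second line is bounded by
\[
C\big(\gamma_I(g)+\gamma_I(b\cdot g)+|g_I|\,\gamma_I(b)\big).
\]
By \eqref{gamma}, the first two of these terms contribute at most $C\n{g}^2$ to
\eqref{rem}. Applying \eqref{gamma} to $b1_J$ gives
$\sum_{I\subset J}\gamma_I(b)^2/|I|\leq C|J|$ for every dyadic $J$. The
Carleson embedding theorem then yields
$\sum_I|g_I|^2\gamma_I(b)^2/|I|\leq C\n{g}^2$, which handles the third.

It remains to treat the terms $g_I\cdot\int_I(Y+Zb)$. The function
$\psi_\lambda\circ\Phi$ is Lipschitz with compact support, so
$\sum_{I\in\mathcal N_\lambda}\int_I(Y+Zb)=0$. Hence the sum of these terms
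over $\mathcal N_\lambda$ is bounded by
$C\ell_\lambda^{n-1}\max_{I,I'\in\mathcal N_\lambda}|g_I-g_{I'}|$. Let $E_k$
denote averaging over the dyadic cubes of side $2^{-k}$. It is enough to show,
for each fixed $m\in\Z^{n-1}$, that
\begin{equation}\label{shift}
\sum_{k\in\Z}\n{E_kg-(E_kg)(\cdot+2^{-k}m)}_{L^2}^2\leq C_m\n{g}_{L^2}^2.
\end{equation}
By the triangle inequality we may take $m$ to be a coordinate vector. We have
$E_kg=\sum_{j\leq k}d_j$, where $d_j=E_jg-E_{j-1}g$ is constant on the dyadic
cubes of side $2^{-j}$. Translation by $2^{-k}m$ moves only a fraction
$2^{j-k}$ of each such cube into its neighbour. Therefore
\[
\n{d_j-d_j(\cdot+2^{-k}m)}_{L^2}\leq2\cdot2^{(j-k)/2}\n{d_j}_{L^2}.
\]
Young's inequality for sequences gives \eqref{shift}, and \eqref{rem} follows.

\emph{Step 2: comparison of $K(\Gamma)^2$ with $\Lambda$.} If $I\not\subset I_0$,
then $c_I(g)=0$ unless $I\supset I_0$, in which case
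$|I|c_I(g)^2\leq4L^2\n{g}^2/|I|$. These terms add up to at most $C\n{g}^2$.
Using \eqref{main} and \eqref{rem} for the wavelet family, and then
\eqref{S2}, we obtain
\[
K(\Gamma)^2\leq C(1+\Lambda).
\]

For the reverse bound we choose another family. Take
$\eta\in C_0^\infty((0,1)^{n-1})$ with integral $1$, and
$\zeta\in C_0^\infty(\R)$ with $\zeta(t)=t$ for $|t|\leq1+L\sqrt n$. For
$I=y_I+\ell[0,1)^{n-1}\in\D(I_0)$ set
\[
\psi_I(y,t)=\ell\,\eta\Big(\frac{y-y_I}{\ell}\Big)\,
\zeta\Big(\frac{t-\phi(y_I)}{\ell}\Big).
\]
This family is admissible, and the main term in \eqref{main} is exactly
$|I|c_I(g)$. Thus \eqref{S1} and \eqref{rem} give
$\Lambda\leq C(1+K(\Gamma)^2)$. The bound $K(\Gamma)^2\geq1/\pi$ of Theorem
\ref{Th:const} is proved independently below, so $1+\Lambda\leq CK(\Gamma)^2$.

\emph{Step 3: comparison of $\Lambda$ with $[\phi]$.} For $g=(b-b_J)1_J$ we
have $\n{g}^2=\eps(J)|J|$, and $c_I(g)=\eps(I)$ for all $I\in\D(J)$. Hence
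$[\phi]\leq\Lambda$.

The converse is a Hardy inequality on a tree, and we use the idea of
\cite{ARS2}. Define a measure $\mu$ on the countable set $\D(I_0)$ by
$\mu(\{R\})=\n{\Delta_Rb}^2$, so that $\mu(\D(I))=\eps(I)|I|$. Put
$h(R)=\n{\Delta_Rg}/\n{\Delta_Rb}$, with $h(R)=0$ if $\Delta_Rb=0$. Then
$\n{h}_{L^2(\mu)}\leq\n{g}$ and
\[
|I|\,|c_I(g)|=\Big|\sum_{R\in\D(I)}\int\Delta_Rb\cdot\Delta_Rg\,dy\Big|
\leq\int_{\D(I)}h\,d\mu.
\]
The sets $\D(I)$ with $\ell(I)=2^{-k}$, together with the singletons $\{R\}$
with $\ell(R)>2^{-k}$, form successively finer partitions of $\D(I_0)$. Assign
the coefficient $1/|I|$ to the atom $\D(I)$, and zero to the singletons.
Hypothesis \eqref{CT1} with $W=\mu$ is then precisely \eqref{pack}. So
\eqref{CT2} gives $\Lambda\leq C[\phi]$, and the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:mod}]
We start with the last assertion. Fix $J\in\D(I_0)$. For $k\geq0$ let $\eps_k$
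be the function on $J$ which equals $\eps(I)$ on each $I\in\D(J)$ of side
$2^{-k}\ell(J)$. Let $\bar\eps_k$ be obtained by averaging $\eps_{k+1}$ over
these same cubes. Since the mean minimises the quadratic deviation,
\[
0\leq\bar\eps_k\leq\eps_k\leq\frac A{k+1}.
\]
Put $p_k=\int_J\eps_k$ and $q_k=\int_J\eps_k^2$. By Jensen's inequality,
\[
q_k-q_{k+1}\leq\int_J(\eps_k^2-\bar\eps_k^{\,2})
\leq\frac{2A}{k+1}(p_k-p_{k+1}).
\]
As $kq_k\to0$, summation by parts gives
\[
\sum_{k\geq0}q_k=\sum_{k\geq0}(k+1)(q_k-q_{k+1})\leq2Ap_0.
\]
This is \eqref{pack} with $B=2A$. For a $C^{1,\kappa}$ graph we have
$\eps(I)\leq C\kappa(\sqrt n\,\ell(I))^2$, so \eqref{log} is sufficient by
Theorem \ref{Th:Lip}.

Now suppose that \eqref{log} fails. We use a lacunary boundary, in the spirit
of the examples in \cite{JK1,Co2}. Choose integers $1\leq k_1<k_2<\cdots$ with
$k_j\kappa(2^{-k_j})^2\geq j4^j$, and put
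\[
s_j=2^{-j}\kappa(2^{-k_j}),\qquad
\phi(y)=\sum_{j\geq1}s_j\frac{\sin(2\pi2^{k_j}y_1)}{2\pi2^{k_j}}.
\]
Concavity and monotonicity give $\kappa(s)\min(1,t/s)\leq\kappa(t)$. Therefore
$|\nabla\phi(y)-\nabla\phi(y')|\leq2\pi\kappa(|y-y'|)$.

On $I_0=[0,1)^{n-1}$ take $g=(\cos(2\pi2^{k_j}y_1),0,\dots,0)$, so that
$\n{g}^2=1/2$. If $0\leq k\leq k_j$, then $g_I=0$ for all $I\in\D(I_0)$ of side
$2^{-k}$. Consequently
\[
\sum_{\ell(I)=2^{-k}}|I|\,c_I(g)=\int_{I_0}\nabla\phi\cdot g\,dy=\frac{s_j}2,
\qquad\text{and so}\qquad
\sum_{\ell(I)=2^{-k}}|I|\,c_I(g)^2\geq\frac{s_j^2}4.
\]
The constant in \eqref{cov} thus satisfies $\Lambda\geq k_js_j^2/2\geq j/2$ for
every $j$. Hence \eqref{crit} fails on the graph of $\phi$ over $I_0$.

Finally, take a large smooth closed surface with a flat face, and replace part
of that face by the graph of $\chi\phi$, where $\chi\in C_0^\infty$ equals $1$
on $I_0$. The result is a closed $C^{1,\kappa}$ hypersurface on which
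\eqref{crit} fails.
\end{proof}

A general surface has no distinguished transversal direction. For this reason
the next proof needs the matrix form of the embedding theorem.

\begin{proof}[Proof of Theorem \ref{Th:rect}]
Since $e\cdot\nabla_\Sigma u=Pe\cdot\nabla_\Sigma u$, the Cauchy--Schwarz
inequality gives $T(\Sigma)\leq K(\Sigma)^2$. Let $Q$ have centre $z$, and let
$\chi\in C_0^\infty$ equal $1$ on $[-1,1]^n$. The functions
$u_j(x)=(x_j-z_j)\chi((x-z)/\ell(Q))$ satisfy
$\n{u_j}^2_{\dot H^{3/2}}\leq C\ell(Q)^{n-1}$, and
$\sum_j|\nabla_\Sigma u_j|^2=n-1$ on $Q\cap\Sigma$. Hence
$G(\Sigma)\leq CK(\Sigma)^2$.

For the upper bound we estimate $S(g)$ for the wavelet family and use
\eqref{S2}. We recall that there are $2^n$ dyadic grids such that every cube is
contained in a cube of one of them with side at most six times as large (see
\cite{HP}). So $\supp\psi_\lambda$ lies in the interior of a cube $Q_\lambda$
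from one of these grids, with side comparable to $\ell_\lambda$. A given cube
arises from boundedly many $\lambda$. After splitting the family into boundedly
many parts, we may assume that the $Q_\lambda$ are distinct cubes of one grid
$\D$. We write $\psi_Q$ for $\psi_\lambda$ if $Q=Q_\lambda$, and set $\psi_Q=0$
for the other $Q\in\D$.

We use $W(Q)$, $g_Q$ and $\gamma_Q$ with $\mu=\omega$ and the tangential
projections $P$. Let $v_Q=\int\nabla_\Sigma\psi_Q\,d\omega$. This vector is the
integral over $Q$ of a tangent field, so it lies in the range of $W(Q)$. For a
tangent field $g$ we have
\begin{equation}\label{split}
\int g\cdot\nabla\psi_Q\,d\omega
=v_Q\cdot g_Q+\int_Q\nabla\psi_Q\cdot(g-Pg_Q)\,d\omega.
\end{equation}
The last integral is bounded by $C\gamma_Q(g)$, and
$\ell(Q)^{1-n}\leq G(\Sigma)/\omega(Q)$. By \eqref{gamma}, its contribution to
$S(g)^2$ is at most $CG(\Sigma)\n{g}^2$.

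Fix $Q_0\in\D$. By mollification, \eqref{test} applies on $Q_0$ to finite sums
$u=\sum_{Q\subset Q_0}c_Q\psi_Q$. Together with \eqref{bessel}, it gives
\[
\Big|\sum_{Q\subset Q_0}c_Q\,e\cdot v_Q\Big|^2
\leq CT(\Sigma)\Big(\sum_{Q\subset Q_0}c_Q^2\,\ell(Q)^{n-1}\Big)\,e\cdot W(Q_0)e.
\]
Optimising over the coefficients, we find that
\[
\sum_{Q\subset Q_0}\ell(Q)^{1-n}(e\cdot v_Q)^2\leq CT(\Sigma)\,e\cdot W(Q_0)e
\qquad(e\in\Rn).
\]
This is \eqref{CT1} with $dW=P\,d\omega$, $B=CT(\Sigma)$ and
\[
A_Q=\ell(Q)^{1-n}\big(W(Q)^{-1}v_Q\big)\otimes\big(W(Q)^{-1}v_Q\big).
\]
The conclusion \eqref{CT2} reads
\[
\sum_Q\ell(Q)^{1-n}(v_Q\cdot g_Q)^2\leq CT(\Sigma)\n{g}^2.
\]
In view of \eqref{split}, we get
$S(g)^2\leq C(G(\Sigma)+T(\Sigma))\n{g}^2$, as required.
\end{proof}

The remaining lower bounds come from a computation on the hyperplane
$\{x_n=0\}$. Write $\xi=(\xi',\xi_n)$, and let $\sigma_0$ be continuous on
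$\{\xi'\neq0\}$. Suppose that
\begin{equation}\label{flat1}
\n{\sigma_0(D)f}_{L^2(\{x_n=0\})}\leq C\n{f}_{\dot H^{1/2}}
\qquad\text{whenever }\widehat f\in C_0^\infty(\{\xi'\neq0\}).
\end{equation}
The restriction of $\sigma_0(D)f$ has Fourier transform
$(2\pi)^{-1}\int\sigma_0\widehat f\,d\xi_n$. Take $\widehat f=\eta(\xi')h(\xi_n)$,
and let $\eta$ concentrate at a unit vector $\xi'$. We obtain
\[
\Big|\int\sigma_0(\xi',t)h(t)\,dt\Big|^2\leq2\pi C^2\int(1+t^2)^{1/2}|h(t)|^2\,dt
\]
for all $h\in C_0^\infty(\R)$. By duality, with the same constant $C$,
\begin{equation}\label{flat2}
\int_\R\frac{|\sigma_0(\xi',t)|^2}{(1+t^2)^{1/2}}\,dt\leq2\pi C^2
\qquad(|\xi'|=1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{Th:symb}]
Replacing $\sigma$ by $\sigma|\xi|^{-\alpha}$, we may assume that $\alpha=0$.

Suppose that \eqref{symb} holds. Almost every $x_0\in\Sigma$ has the following
two properties as $r\to0$. First, the measures
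$\omega_r(E)=r^{1-n}\omega(x_0+rE)$ converge weakly to Lebesgue measure on
$\nu(x_0)^\perp$; see \cite[\S11]{Si}. Second,
\[
r^{1-n}\int_{|x-x_0|<r}\,\sup_{|\xi|=1}|\sigma(x,\xi)-\sigma(x_0,\xi)|\,
d\omega(x)\to0,
\]
by the differentiation theorem for functions with values in the separable space
$C(\Sp^{n-1})$. Applying \eqref{symb} to $f((\cdot-x_0)/r)$ gives
\[
\int\Big|(2\pi)^{-n}\int e^{iy\cdot\xi}\sigma(x_0+ry,\xi)\widehat f(\xi)\,
d\xi\Big|^2d\omega_r(y)\leq C^2\n{f}^2_{\dot H^{1/2}}.
\]
We insert a continuous compactly supported cut-off in $y$, let $r\to0$ using
$\widehat f\in L^1$, and then remove the cut-off. In coordinates in which
$\nu(x_0)$ is the last basis vector, the result is \eqref{flat1} for
$\sigma_0=\sigma(x_0,\cdot)$, with the same $C$. Now
$\sigma_0(\xi',t)\to\sigma(x_0,\pm\nu(x_0))$ as $t\to\pm\infty$. The integral
in \eqref{flat2} can be finite only if both limits vanish, which is \eqref{str}.

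Conversely, assume \eqref{str}. Let
$\tilde\sigma(x,\xi)=\chi(|\xi|)\sigma(x,\xi)$, where
$\chi\in C_0^\infty(0,\infty)$ and $\chi(1)=1$. For almost every $x$, the
function $\tilde\sigma(x,\cdot)$ is smooth on $\Rn$ and vanishes on the line
$\R\nu(x)$. Hence, for $|\theta|=1$,
\[
\sigma(x,\theta)=q(x,\theta)\cdot P(x)\theta,\qquad
q(x,\theta)=\int_0^1(\nabla_\xi\tilde\sigma)\big(x,\theta-tP(x)\theta\big)\,dt.
\]
Each $\theta$-derivative of $q$ is bounded uniformly in $x$. So its expansion
$q=\sum_jq_j(x)Y_j(\theta)$ in spherical harmonics satisfies
$C_\sigma=\sum_j\n{q_j}_\infty\n{Y_j}_\infty<\infty$. We have
\[
\sigma(X,D)f=\sum_jq_j(x)\cdot P(x)\frac{D_x}{|D_x|}\,
Y_j\Big(\frac{D_x}{|D_x|}\Big)f,
\]
and applying \eqref{crit} to each term gives \eqref{symb}.
\end{proof}

The explicit constants come from the classical inversion and Plancherel
formulae for the X-ray transform (see \cite{He}), combined with a count of
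intersections as in Crofton's formula. Tomographic identities have been used in
dispersive and Fourier restriction problems by Planchon and Vega \cite{PV} and
by Bennett and Nakamura \cite{BN}. They apply the transform to the squared
modulus of a solution or of a Fourier extension. We apply it to the vector
field whose trace is taken.

\begin{proof}[Proof of Theorem \ref{Th:const}]
Suppose $K(\Sigma)<\infty$, and let $e(x)$ be a Borel unit tangent field. The
symbol $e(x)\cdot\xi/|\xi|$ satisfies \eqref{symb} with $C=K(\Sigma)$. By the
preceding proof, \eqref{flat2} holds at almost every $x_0$. Taking
$\xi'=e(x_0)$, we get
\[
2=\int_\R(1+t^2)^{-3/2}\,dt\leq2\pi K(\Sigma)^2.
\]

We turn to the upper bounds. Let $d\theta$ be the rotation invariant
probability measure on $\Sp^{n-1}$, and put
\[
m=\int|\theta_1|\,d\theta=\frac{2|\Sp^{n-2}|}{(n-1)|\Sp^{n-1}|}.
\]
We shall also use the moments $\int|\theta_1|^3d\theta=2m/(n+1)$ and
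$\int|\theta_1|\theta_2^2\,d\theta=m/(n+1)$. Denote by $\langle\cdot\rangle_\xi$
the mean over the unit vectors $\theta\perp\xi$. Polar coordinates and rotation
invariance give
\begin{equation}\label{polar}
\frac1{(2\pi)^{n-1}}\int\!\!\int_{\theta^\perp}h(\theta,\xi)\,d\xi\,d\theta
=\frac{(n-1)\pi m}{(2\pi)^n}\int_\Rn\langle h(\cdot,\xi)\rangle_\xi\,
\frac{d\xi}{|\xi|}
\end{equation}
and
\begin{equation}\label{mean}
(n-1)\big\langle(p\cdot\theta)(q\cdot\theta)\big\rangle_\xi
=p\cdot q-\frac{(p\cdot\xi)(q\cdot\xi)}{|\xi|^2}.
\end{equation}
The orthogonal projection of $\Sigma$ onto $\theta^\perp$ has Jacobian
$|\nu\cdot\theta|$. By the area formula and the hypothesis on lines, almost
every $\theta$ satisfies
\begin{equation}\label{area}
\int_\Sigma|\nu\cdot\theta|\,|F|^2\,d\omega\leq N\n{F}^2_{L^2(\theta^\perp)}
\end{equation}
for all continuous $F$ which are constant on lines parallel to $\theta$. For a
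vector field $V$ with components in $\mathcal S_0$, one such function is
\[
F_\theta(x)=\int_\R(|D|V)(x+t\theta)\,dt
=\frac1{(2\pi)^{n-1}}\int_{\theta^\perp}e^{ix\cdot\xi}|\xi|\widehat V(\xi)\,d\xi.
\]

Let $V$ be divergence free, so that $\xi\cdot\widehat V=0$. From \eqref{polar},
\eqref{mean} and Plancherel's theorem on $\theta^\perp$ we obtain
\begin{align*}
\int(\nu\cdot\theta)\,\theta\cdot F_\theta(x)\,d\theta&=\pi m\,\nu\cdot V(x),\\
\int\n{\theta\cdot F_\theta}^2_{L^2(\theta^\perp)}d\theta
&=\pi m\n{V}^2_{\dot H^{1/2}}.
\end{align*}
The first identity and the Cauchy--Schwarz inequality give
\[
(\pi m)^2|\nu\cdot V(x)|^2\leq m\int|\nu\cdot\theta|\,|\theta\cdot F_\theta(x)|^2
\,d\theta.
\]
We integrate over $\Sigma$, and use \eqref{area} and the second identity. This
gives $(\pi m)^2\n{\nu\cdot V}_{L^2(\Sigma)}^2\leq N\pi m^2\n{V}^2_{\dot H^{1/2}}$,
which is \eqref{div}.

Next let $V=\nabla u$ with $u\in\mathcal S_0$ real. For a unit vector
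$e\perp\nu$ put $w_\theta=(\nu\cdot\theta)e-(e\cdot\theta)\nu$. By \eqref{mean},
\[
(n-1)\big\langle(\nu\cdot\theta)\,w_\theta\cdot\xi\big\rangle_\xi
=\Big(1-\frac{(\nu\cdot\xi)^2}{|\xi|^2}\Big)e\cdot\xi
+\frac{(e\cdot\xi)(\nu\cdot\xi)^2}{|\xi|^2}=e\cdot\xi.
\]
So \eqref{polar} yields
\begin{align*}
\int(\nu\cdot\theta)\,w_\theta\cdot F_\theta(x)\,d\theta&=\pi m\,e\cdot\nabla u(x),\\
\int\n{F_\theta}^2_{L^2(\theta^\perp)}d\theta&=(n-1)\pi m\n{u}^2_{\dot H^{3/2}}.
\end{align*}
Moreover $\int|\nu\cdot\theta||w_\theta|^2d\theta=3m/(n+1)$. Applying the
Cauchy--Schwarz inequality and taking the supremum over $e$, we get
\[
(\pi m)^2|\nabla_\Sigma u(x)|^2\leq\frac{3m}{n+1}
\int|\nu\cdot\theta|\,|F_\theta(x)|^2\,d\theta.
\]
Integration over $\Sigma$ and \eqref{area} now give \eqref{KN}.

It remains to prove optimality. On the hyperplane $\{x_n=0\}$ we already know
that $K^2\geq1/\pi$. The constant in \eqref{div} is also at least $1/\pi$ there.
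To see this, let $e_n$ be the last basis vector, take $f$ as in \eqref{flat1},
and set
\[
\widehat V(\xi)=\frac{|\xi|}{|\xi'|}\Big(e_n-\frac{\xi_n\xi}{|\xi|^2}\Big)
\widehat f(\xi).
\]
This field is divergence free, $|\widehat V|=|\widehat f|$, and
$\widehat V_n=|\xi'||\xi|^{-1}\widehat f$. So the claim follows from
\eqref{flat2} with $\sigma_0=|\xi'|/|\xi|$.

Now let $\Sigma$ be the union of the hyperplanes $\{x_n=j\delta\}$,
$1\leq j\leq N$. Keep $u$ or $V$ fixed and let $\delta\to0$. By Fatou's lemma,
the lower limit of the squared norm on $\Sigma$ is at least $N$ times the
squared norm on $\{x_n=0\}$. Hence no constant smaller than $N/\pi$ is
possible. For $N=2$ the same argument applies to the ellipsoids
\begin{equation}\label{ell}
\delta^2|x'|^2+\delta^{-2}x_n^2=1,
\end{equation}
whose two halves converge to $\{x_n=0\}$ locally in $C^1$.
\end{proof}

The passage from traces to smoothing estimates is the usual one, by
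Plancherel's theorem in time; compare \cite[Section 2]{RS2}.

\begin{proof}[Proof of Theorem \ref{Th:smooth}]
For a surface $\Sigma$ let $K_0(\Sigma)^2$ be the best constant in place of
$N/\pi$ in \eqref{div}. The projection of a vector $p$ onto $x^\perp$ has
length $|x\wedge p|/|x|$. By duality, $K_0(\Sigma)^2$ is therefore the supremum
of $\mathcal E_\Sigma(h)/\n{h}^2_{L^2(\Sigma)}$ over continuous compactly
supported $h$, where
\[
\mathcal E_\Sigma(h)=\frac1{(2\pi)^n}\int_\Rn
\Big|x\wedge\int_\Sigma e^{ix\cdot\xi}h(\xi)\nu(\xi)\,d\omega(\xi)\Big|^2
\frac{dx}{|x|^3}.
\]
We claim that
\begin{equation}\label{KK}
(n-1)^{-1}K(\Sigma)^2\leq K_0(\Sigma)^2\leq(n-1)K(\Sigma)^2.
\end{equation}
Let $e_1,\dots,e_n$ be the standard basis. For the first inequality, apply the
definition of $K_0$ to the divergence free fields
$e_i\partial_ju-e_j\partial_iu$, and sum over $i<j$. For the second, use the
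dual form of \eqref{grad}, namely
\[
\frac1{(2\pi)^n}\int_\Rn\Big|x\cdot\int_\Sigma e^{ix\cdot\xi}g(\xi)\,
d\omega(\xi)\Big|^2\frac{dx}{|x|^3}\leq K(\Sigma)^2\n{g}^2_{L^2(\Sigma)}.
\]
Apply it to the tangent fields $g_{ij}=h(\nu_je_i-\nu_ie_j)$, and note that
$\sum_{i<j}|g_{ij}|^2=(n-1)|h|^2$.

Let $\widehat v$ be continuous with compact support in $U$. Put
$h=|\nabla a|^{-1/2}\widehat v$, $\nu=\nabla a/|\nabla a|$ and
$\Sigma^\tau=\{\xi\in U:a(\xi)=\tau\}$. By the coarea formula, the function on
the left of \eqref{smooth} is
\[
w(t,x)=\frac1{(2\pi)^n}\int_\R e^{it\tau}\,\frac x{|x|^{3/2}}\wedge
\int_{\Sigma^\tau}e^{ix\cdot\xi}h\,\nu\,d\omega\,d\tau.
\]
Plancherel's theorem and the coarea formula give
\begin{equation}\label{planch}
\n{w}^2_{L^2}=\frac{2\pi}{(2\pi)^n}\int_\R\mathcal E_{\Sigma^\tau}(h)\,d\tau,
\qquad
\n{v}^2_{L^2}=\frac1{(2\pi)^n}\int_\R\n{h}^2_{L^2(\Sigma^\tau)}\,d\tau.
\end{equation}

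Under the hypothesis of (ii), estimate \eqref{div} on $\Sigma^\tau\cap\supp h$
gives $\mathcal E_{\Sigma^\tau}(h)\leq(N/\pi)\n{h}^2_{L^2(\Sigma^\tau)}$ for
almost every $\tau$. Hence \eqref{smooth} holds with $C^2=2N$. The hypothesis
is clear for a polynomial of degree $N$. It holds with $N=2$ for convex $a$,
because $\Sigma^\tau$ then lies in the boundary of the convex set $\{a<\tau\}$.

Under the hypothesis of (i), we have $\Sigma^\tau=\sqrt\tau\,\Sigma_a$ for
$\tau>0$, and $K_0$ is invariant under dilations. By \eqref{planch}, the best
constant in \eqref{smooth} satisfies $C^2\leq2\pi K_0(\Sigma_a)^2$. To see that
equality holds, take $h(\rho\xi)=\chi(\rho)h_0(\xi)$ for $\xi\in\Sigma_a$, with
$h_0$ continuous and $\chi\in C_0^\infty(0,\infty)$. The ratio of the two
integrands in \eqref{planch} is then
$\mathcal E_{\Sigma_a}(h_0)/\n{h_0}^2_{L^2(\Sigma_a)}$ wherever it is defined.
Thus $C^2=2\pi K_0(\Sigma_a)^2$, and (i) follows from \eqref{KK}.

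Finally, for the quadratic forms in \eqref{ell}, the proof of Theorem
\ref{Th:const} shows that $K_0(\Sigma_a)^2\to2/\pi$ as $\delta\to0$. The best
constant in \eqref{smooth} therefore tends to $2$.
\end{proof}

\end{document}
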